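\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\dP}{\dim_{\mathrm P}}
\newcommand{\dB}{\dim_{\mathrm B}}
\newcommand{\lB}{\underline{\dim}_{\mathrm B}}
\newcommand{\uB}{\overline{\dim}_{\mathrm B}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Leb}{\mathcal L^1}

\title{The horizon problem in all directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Falconer and Fraser showed that, seen from a fixed direction, a prevalent continuous surface has a horizon of box dimension 2, and they gave bounds in spaces of surfaces of smaller dimension. We prove that these conclusions hold in every direction simultaneously. In H\"older spaces the same is true for Hausdorff dimension. In the space of all continuous functions the Hausdorff dimension of the horizon is 2 in almost every direction, and we show that this is best possible: the exceptional directions cannot be removed, nor confined to a set of dimension at most $s$ for any fixed $s<1$. Our method also shows that, for every $0<h<1$, almost surely all horizons of an index-$h$ fractional Brownian surface have dimension $2-h$ and H\"older exponent $h$. This proves a conjecture of Falconer and L\'evy V\'ehel.
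\end{abstract}

\section{Introduction and main results}

We first describe the horizon problem when the direction of view is allowed to vary. We then recall what we need about prevalence and state our results.

\subsection{The horizon problem}

Let $Q=[0,1]^2$, let $C(Q)$ be the space of continuous real functions on $Q$, and write $G_f$ for the graph of a function $f$. For $\theta\in[0,\pi]$ let
\[
P_\theta(x,y)=\frac12+\frac{(x-\frac12)\cos\theta+(y-\frac12)\sin\theta}{|\cos\theta|+|\sin\theta|}.
\]
This is an orthogonal projection, rescaled so as to map $Q$ onto $[0,1]$. We call its fibres $\ell(\theta,t)=\{p\in Q:P_\theta(p)=t\}$ \emph{chords}.

\begin{defn}
The \emph{horizon} of $f\in C(Q)$ in direction $\theta$ is the function $H_\theta(f)\in C[0,1]$ given by
\[
H_\theta(f)(t)=\max_{p\in\ell(\theta,t)}f(p).
\]
\end{defn}

Thus $H(f)=H_0(f)$ is the usual horizon $x\mapsto\max_y f(x,y)$. The horizon problem asks when the dimension of a horizon is that of the surface minus one. We use Hausdorff, packing, and lower and upper box dimensions, denoted by $\dH$, $\dP$, $\lB$ and $\uB$; see \cite{book}.

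The problem was first studied for random surfaces by Falconer \cite{random}. Falconer and L\'evy V\'ehel \cite{FLV} conjectured that the horizon of an index-$h$ fractional Brownian surface has the same H\"older exponents as the surface, and has dimension $2-h$. They proved this for $h=\frac12$, and for other indices under an unproved hypothesis on maxima of fractional Brownian motion. We know of no later unconditional proof.

Falconer and Fraser \cite{FF} treated the box dimensions of $H(f)$ for prevalent $f$. Fraser and Hyde \cite{FH} then showed that $\dH G_f=3$ and $\dH G_{H(f)}=2$ for prevalent $f\in C(Q)$. The Hausdorff dimension of prevalent H\"older graphs was found in \cite{CN,BH}, and the results of \cite{FF} were recently carried over to products of self-similar sets in \cite{GVC}.

The horizon theorems of \cite{FF,FH} rest on the identity $H(f+\Psi)=H(f)+\psi$, where $\Psi(x,y)=\psi(x)$. A perturbation of this kind is adapted to one direction, so it deals with countably many directions at most. It is also of no help for an isotropic random surface. We shall use local perturbations instead, which favour no direction.

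\subsection{Prevalence}

Let $V$ be a completely metrizable topological vector space. A Borel set $A\subset V$ is \emph{prevalent} if there are a Borel measure $\mu$ and a compact set $K$ with $0<\mu(K)<\infty$ such that $\mu(V\setminus(A+f))=0$ for every $f\in V$. If $\mu$ can be taken to be Lebesgue measure on a one-dimensional subspace, called a \emph{probe}, then $A$ is \emph{1-prevalent}. As in \cite{HSY}, we also call a set prevalent if it contains a prevalent Borel set. The intersection of two prevalent sets is prevalent \cite{HSY}.

We work in the spaces of \cite{FF}. Write $R_f(S)=\sup_{p,q\in S}|f(p)-f(q)|$, and let $\Delta_\delta$ be the collection of $\delta$-mesh squares in $Q$. For $2\leq\alpha<3$ the space
\[
C_\alpha=\{f\in C(Q):\uB G_f\leq\alpha\}
\]
is completely metrizable in the topology given by the norms
\[
\|f\|_\infty+\sup_{0<\delta\leq1}\ \delta^{\alpha-1+1/k}\sum_{S\in\Delta_\delta}R_f(S)\qquad(k\in\mathbb N),
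\]
see \cite[Section 3]{FF}. We put $C_3=C(Q)$, with the supremum norm. For $\alpha<3$, let $L_\alpha$ be the Banach space of functions satisfying a H\"older condition of exponent $3-\alpha$. The inclusions $L_\alpha\subset C_\alpha\subset C(Q)$ are continuous.

\subsection{Main results}

The main theorem of \cite{FF} states that a prevalent $f\in C_\alpha$ has $\dB G_f=\alpha$ and $\lB G_{H(f)}\geq\alpha-1$. It is also shown there that $\dB G_{H(f)}=\alpha-1$ for prevalent $f\in L_\alpha$. We strengthen these statements as follows, leaving out the trivial case $\alpha=2$.

\begin{thm}\label{main}\hspace{1mm}
\begin{itemize}
\item[(1)] Let $2<\alpha\leq3$. A prevalent $f\in C_\alpha$ satisfies $\dH G_f=\dB G_f=\alpha$ and
\begin{align*}
\lB G_{H_\theta(f)}\geq\alpha-1,\quad \dP G_{H_\theta(f)}&\geq\alpha-1&&\text{for every }\theta,\\
\dH G_{H_\theta(f)}&\geq\alpha-1&&\text{for almost every }\theta.
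\end{align*}
\item[(2)] Let $2<\alpha<3$. A prevalent $f\in L_\alpha$ satisfies $\dH G_f=\dB G_f=\alpha$ and
\[
\dH G_{H_\theta(f)}=\dB G_{H_\theta(f)}=\alpha-1\qquad\text{for every }\theta.
\]
\end{itemize}
\end{thm}

In particular, every horizon of a prevalent continuous surface has box dimension 2. For $\alpha<3$ the box dimension bound in (1) can be neither raised nor made into an equality, even in a single direction \cite[Theorem 1.7]{FF}. One might hope to replace `almost every' by `every' in (1). The next theorem shows that this is impossible.

\begin{thm}\label{tight}\hspace{1mm}
\begin{itemize}
\item[(1)] For $2<\alpha\leq3$, the set
\[
\{f\in C_\alpha:\dH G_{H_\theta(f)}>1\text{ for every }\theta\}
\]
is not prevalent in $C_\alpha$.
\item[(2)] For $0<s<1$, the set
\[
\big\{f\in C(Q):\dH\{\theta:\dH G_{H_\theta(f)}<2\}\leq s\big\}
\]
is not prevalent in $C(Q)$.
\end{itemize}
\end{thm}

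The proof of Theorem \ref{main} applies equally to the \emph{index-$h$ fractional Brownian surface}. This is the continuous centred Gaussian field $B$ on $\R^2$ with $B(0)=0$ and $\E(B(p)-B(q))^2=|p-q|_2^{2h}$, where $|\cdot|_2$ is the Euclidean norm. We restrict $B$ to $Q$ when forming its horizons. The \emph{H\"older exponent} of a function $v$ at $t$ is the supremum of those $\gamma$ for which $|v(t')-v(t)|=O(|t'-t|^\gamma)$.

\begin{thm}\label{fbm}
Let $0<h<1$ and let $B$ be an index-$h$ fractional Brownian surface. Almost surely, for every $\theta\in[0,\pi]$,
\[
\dH G_{H_\theta(B)}=\dB G_{H_\theta(B)}=2-h,
\]
and $H_\theta(B)$ has H\"older exponent $h$ at every point. Moreover, there is $c=c(h)>0$ such that, almost surely, all sufficiently short intervals $I\subset[0,1]$ satisfy
\begin{equation}\label{logosc}
\inf_\theta R_{H_\theta(B)}(I)\geq c\,|I|^h\big(\log(1/|I|)\big)^{-h-1/2}.
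\end{equation}
\end{thm}

Taking $\theta=0$ gives the conjecture of \cite{FLV}.

The sets in \cite{FF} are 1-prevalent, whereas our proof of Theorem \ref{main} uses an infinite dimensional measure. We do not know whether a finite dimensional probe can serve for all directions. For a single direction, however, one can pass to Hausdorff dimension and keep a one-dimensional probe.

\begin{thm}\label{probe}
For $2<\alpha\leq3$ the set
\[
\{f\in C_\alpha:\dH G_f=\dB G_f=\alpha\text{ and }\dH G_{H(f)}\geq\alpha-1\}
\]
is 1-prevalent in $C_\alpha$. For $\alpha<3$ its intersection with $L_\alpha$ is 1-prevalent in $L_\alpha$.
\end{thm}

This last result is an application of a projection theorem of F\"assler and Orponen \cite{FO}.

Throughout, $|p|$ denotes the maximum norm on $\R^2$, and distances are measured in this norm. We write $\Leb$ for Lebesgue measure on $\R$, and $N_\delta(E)$ for the number of $\delta$-mesh squares meeting $E$.

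\section{Maxima of random surfaces}\label{maxima}

In this section we show that the maxima of a suitable random surface over separated sets are unlikely to be close together.

Fix a smooth function $\phi\geq0$ supported in $(-1,1)^2$ with $\sum_{z\in\Z^2}\phi(p-z)=1$ for all $p$. For $j\geq1$ let $Z_j=\{0,\dots,2^j\}^2$ and $\phi_{j,z}(p)=\phi(2^jp-z)$. The functions $\phi_{j,z}$, $z\in Z_j$, sum to 1 on $Q$, and at most four of them are non-zero at any point. Put
\[
W_j=\sum_{z\in Z_j}\xi_{j,z}\phi_{j,z},
\]
where the $\xi_{j,z}$ are independent standard normal variables. The standard bound for Gaussian maxima gives
\begin{equation}\label{gaussmax}
\E\max_{z\in Z_j}|\xi_{j,z}|\leq\sqrt{2\log(2\#Z_j)}\leq3\sqrt j.
\end{equation}

\begin{defn}
Let $0\leq h<1$. A random element $X$ of $C(Q)$ is \emph{$h$-rough} if there are numbers $a_j>0$ with $j^{-1}\log_2a_j\to-h$ such that, for each $j\geq1$, $X$ has the same law as $Y_j+a_jW_j$ for some random element $Y_j$ of $C(Q)$ independent of $W_j$.
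\end{defn}

If $X$ is $h$-rough and $f\in C(Q)$, then $f+X$ is $h$-rough with the same $a_j$. This is why the notion is useful for prevalence.

The case $n=1$ of (\ref{anti1}) below is a form of the anti-concentration inequality of Nazarov \cite{Naz} and of Chernozhukov, Chetverikov and Kato \cite{CCK}; see \cite{BFS} for differences of two Gaussian maxima. We include a proof. The additional point is that separated maxima become independent once $Y_j$ is given.

\begin{lma}\label{anti}
Let $X$ be $h$-rough, and let $T_1,\dots,T_n\subset Q$ be non-empty compact sets at mutual distances at least $2^{1-j}$. Put $M_i=\max_{T_i}X$. Then, for $b\in\R$ and $\epsilon>0$,
\begin{align}
\Prob\big(|M_i-b|\leq\epsilon\text{ for all }i\big)&\leq\big(36\epsilon\sqrt j/a_j\big)^n,\label{anti1}\\
\Prob\big(|M_i-M_1|\leq\epsilon\text{ for all }i\big)&\leq\big(36\epsilon\sqrt j/a_j\big)^{n-1}.\label{anti2}
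\end{align}
\end{lma}

\begin{proof}
We may take $X=Y_j+a_jW_j$. No $\phi_{j,z}$ is non-zero at points of two different sets $T_i$, so the $M_i$ are conditionally independent given $Y_j$. After dividing by $a_j$, it therefore suffices to prove that
\begin{equation}\label{one}
\Prob\big(|F(\xi)-b|\leq\epsilon\big)\leq36\epsilon\sqrt j,\qquad\text{where}\quad F(\xi)=\max_{p\in T}\Big(f(p)+\sum_{z\in Z_j}\xi_z\phi_{j,z}(p)\Big).
\end{equation}
Here $f\in C(Q)$ and the non-empty compact set $T\subset Q$ are arbitrary, and $\xi$ is a standard Gaussian vector.

The function $F$ is convex, Lipschitz and non-decreasing in each coordinate. Wherever it is differentiable, its gradient is $(\phi_{j,z}(p))_z$ for any maximising point $p$. Hence, almost everywhere,
\[
\partial_zF\geq0,\qquad\sum_z\partial_zF=1,\qquad\sum_z(\partial_zF)^2\geq\tfrac14.
\]
Choose a non-decreasing $C^1$ function $G:\R\to[0,3\epsilon]$ with $G'\geq1$ on $[b-\epsilon,b+\epsilon]$. Fix all coordinates except $\xi_z$, and interpret $\partial_z$ as the right derivative. Both factors of $w=G(F)\,\partial_zF$ are bounded, non-negative and non-decreasing in $\xi_z$. So $w$ is bounded and non-decreasing, and $w'\geq G'(F)(\partial_zF)^2$ almost everywhere. If $\varphi$ is the standard normal density, integration by parts gives
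\[
\int xw(x)\varphi(x)\,dx=\int\varphi\,dw\geq\int w'(x)\varphi(x)\,dx.
\]
Integrating over the other coordinates and summing over $z$, we obtain
\begin{align*}
\tfrac14\Prob\big(|F-b|\leq\epsilon\big)&\leq\E\Big(G'(F)\sum_z(\partial_zF)^2\Big)\\
&\leq\E\Big(G(F)\sum_z\xi_z\partial_zF\Big)\leq3\epsilon\,\E\max_z|\xi_z|.
\end{align*}
Now (\ref{one}) follows from (\ref{gaussmax}).
\end{proof}

We need two examples of rough surfaces.

\begin{lma}\label{series}
Let $2<\alpha\leq3$ and $h=3-\alpha$. Almost surely the series
\[
X_\alpha=\sum_{j\geq1}j^{-2}2^{-jh}W_j
\]
converges absolutely, in $L_\alpha$ if $\alpha<3$ and in $C(Q)$ if $\alpha=3$. Its sum is $h$-rough, and its law gives positive mass to a compact subset of that space.
\end{lma}

\begin{proof}
Let $m_j=\max_z|\xi_{j,z}|$. Then $\|W_j\|_\infty\leq m_j$, and $W_j$ has Lipschitz constant $O(2^jm_j)$. So the norm of $W_j$ in the relevant space is $O(2^{jh}m_j)$. By (\ref{gaussmax}), $\sum j^{-2}m_j<\infty$ almost surely. The sum lies in the closed span of the $\phi_{j,z}$, which is a separable Banach space, so its law is tight. Roughness holds with $a_j=j^{-2}2^{-jh}$, since the terms are independent.
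\end{proof}

\begin{lma}\label{split}
Let $B$ be an index-$h$ fractional Brownian surface and let $p_0=(3,3)$. The restriction $X$ of $B-B(p_0)$ to $Q$ is $h$-rough, with $a_j=c2^{-jh}$ for some $c=c(h)>0$.
\end{lma}

\begin{proof}
Let $m$ be a finitely supported real measure on $Q$ and put $m'=m-m(Q)\delta_{p_0}$. Since $m'$ has total mass zero, the spectral representation of $B$ gives
\[
\sigma^2:=\E\Big(\int X\,dm\Big)^2=c_h\int_{\R^2}|\widehat{m'}(\omega)|^2\,|\omega|_2^{-2-2h}\,d\omega.
\]
Put $b_z=\int\phi_{j,z}\,dm$ and $v=\sum_{z\in Z_j}b_z\phi_{j,z}$. Then $v(p)=v_1(2^jp)$, where $v_1=\sum b_z\phi(\cdot-z)$. The translates of $\phi$ have bounded overlap, so the squared $L^2$ norms of $v_1$ and its derivatives of order at most two are $O(\sum b_z^2)$. As $2+2h<4$, scaling gives
\[
\int|\widehat v(\omega)|^2|\omega|_2^{2+2h}\,d\omega=2^{2jh}\int|\widehat{v_1}(\omega)|^2|\omega|_2^{2+2h}\,d\omega\leq C2^{2jh}\sum b_z^2.
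\]
Since $v(p_0)=0$, Fourier inversion and the Cauchy--Schwarz inequality yield
\[
\Big(\sum b_z^2\Big)^2=\Big(\int v\,dm'\Big)^2\leq C'\sigma^2\,2^{2jh}\sum b_z^2.
\]
Thus $a_j^2\,\E(\int W_j\,dm)^2=a_j^2\sum b_z^2\leq\sigma^2$, where $a_j=c2^{-jh}$ and $c$ depends on neither $j$ nor $m$.

It follows that the covariance of $X$ minus that of $a_jW_j$ is positive semidefinite. It is therefore the covariance of a centred Gaussian field $Y_j$, which we take to be independent of $W_j$. The increments of $Y_j$ have variances at most those of $B$, so $Y_j$ has a continuous version by Kolmogorov's criterion. Then $Y_j+a_jW_j$ has the law of $X$.
\end{proof}

\section{Dimensions of horizons of rough surfaces}\label{horizons}

We begin with some elementary geometry. For $p,q\in Q$,
\begin{equation}\label{lipP}
|P_\theta(p)-P_\theta(q)|\leq|p-q|,\qquad|P_\theta(p)-P_\vartheta(p)|\leq|\theta-\vartheta|.
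\end{equation}
Indeed, for $\theta\leq\pi/2$ we have $P_\theta(x,y)=(1-u)x+uy$, where $u=\sin\theta/(\cos\theta+\sin\theta)$ satisfies $\frac12\leq du/d\theta\leq1$. The range $\theta\geq\pi/2$ is symmetric.

For fixed $\theta$ the endpoints of $\ell(\theta,t)$ are continuous and piecewise affine in $t$. So $H_\theta(f)$ satisfies a H\"older condition of any exponent for which $f$ does.

Finally, let $0<t<1$. A point $p\in Q$ can be brought onto $\ell(\theta,t)$ by moving it a distance at most $|P_\theta(p)-t|/\min\{t,1-t\}$ towards a corner at which $P_\theta$ is 0 or 1. Hence, in the Hausdorff metric,
\begin{equation}\label{chords}
d_{\mathcal H}\big(\ell(\theta,t),\ell(\vartheta,t)\big)\leq\frac{|\theta-\vartheta|}{\min\{t,1-t\}}.
\end{equation}

Our first estimate assumes no modulus of continuity for $X$, so we cannot approximate an arbitrary horizon uniformly by one from a prescribed finite list. We approximate maxima over strips instead.

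\begin{prop}\label{osc}
Let $X$ be $h$-rough. Almost surely, for all sufficiently large $j$,
\begin{equation}\label{oscj}
R_{H_\theta(X)}(I)\geq\frac{a_j}{288\sqrt j}
\end{equation}
for every $\theta$ and every closed interval $I\subset[0,1]$ with $|I|\geq9j2^{-j}$.
\end{prop}

\begin{proof}
Write $r=2^{-j}$ and $\epsilon=a_j/(288\sqrt j)$. Consider the pairs $(\vartheta,t)$ with $\vartheta\in r\Z\cap[0,\pi]$, $t\in r\Z$ and $[t,t+4jr]\subset[0,1]$. To each pair attach the strips
\[
T_i=\{p\in Q:|P_\vartheta(p)-t-4ir|\leq r\},\qquad i=0,\dots,j,
\]
and the maxima $M_i=\max_{T_i}X$. By (\ref{lipP}) the strips are at mutual distances at least $2r$. By (\ref{anti2}), the probability that $|M_i-M_0|\leq\epsilon$ for all $i$ is at most $8^{-j}$. There are $O(4^j)$ pairs. So, by the Borel--Cantelli lemma, almost surely for all large $j$ every pair has an index $i$ with $|M_i-M_0|>\epsilon$.

Now let $\theta$ and $I$ be given. Since $|I|\geq(4j+5)r$, there is a pair with $|\vartheta-\theta|\leq r$ and $[t-2r,t+4jr+2r]\subset I$. By (\ref{lipP}),
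\[
\ell(\theta,t+4ir)\subset T_i\subset P_\theta^{-1}(I).
\]
Hence every $M_i$ lies between the minimum and the maximum of $H_\theta(X)$ on $I$, and (\ref{oscj}) follows.
\end{proof}

For a short interval $I$, the least $j$ with $9j2^{-j}\leq|I|$ satisfies
\begin{equation}\label{choosej}
2^{-j}\asymp|I|/\log(1/|I|).
\end{equation}
So the conclusion of Proposition \ref{osc} implies that, for each $\gamma>h$,
\begin{equation}\label{power}
R_{H_\theta(X)}(I)\geq|I|^\gamma\qquad\text{for all $\theta$ and all sufficiently short $I$.}
\end{equation}
Summing over mesh intervals shows that the graph of $H_\theta(X)$ over any non-degenerate interval has lower box dimension at least $2-h$. By the usual Baire category argument \cite[Chapter 3]{book}, its packing dimension is at least $2-h$ as well.

For Hausdorff dimension we bound the time that a horizon spends near a given level. The use of high moments and a net to obtain a uniform statement goes back to Kaufman's theorem on Brownian images \cite{Kau}. Passing to an extremal interval, as we do in the next proof, is a simple case of Wolff's two-ends reduction \cite{Wolff}.

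\begin{lma}\label{moments}
Let $X$ be $h$-rough and let $h<\gamma<1$. For $\theta\in[0,\pi]$, $b\in\R$ and $\epsilon>0$ put
\[
A=\{t\in[0,1]:|H_\theta(X)(t)-b|\leq\epsilon\},\qquad S(\theta,b,\epsilon)=\sup_J\frac{\Leb(A\cap J)}{|J|^{1-\gamma}},
\]
where $J$ runs over the dyadic subintervals of $[0,1]$. For every sufficiently large integer $n$ there is a constant $C_n$, independent of $\theta$, $b$ and $\epsilon$, such that $\E\,S(\theta,b,\epsilon)^n\leq C_n\epsilon^n$.
\end{lma}

\begin{proof}
Write $S=S(\theta,b,\epsilon)$. Fix $\beta\in(h,\gamma)$ and $n\geq2/(\gamma-\beta)$, and choose $k\in\mathbb N$ with $5n2^{-k(1-\gamma)}\leq\frac12$. For a dyadic interval $J$, let $V_J$ be the $n$-dimensional Lebesgue measure of the set of $(t_1,\dots,t_n)\in(A\cap J)^n$ whose coordinates are at mutual distances at least $2^{1-k}|J|$. Apply (\ref{anti1}) to the chords $\ell(\theta,t_i)$, with $2^{-j}=2^{-k}|J|$. Since $\sqrt j/a_j=O(2^{j\beta})$, Fubini's theorem gives
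\begin{equation}\label{VJ}
\E V_J\leq C\epsilon^n|J|^{(1-\beta)n},
\end{equation}
with $C$ independent of $\theta$, $b$, $\epsilon$ and $J$.

Suppose that $S>0$. The ratio defining $S$ is at most $|J|^\gamma$, so the supremum is attained at some $J$. Every dyadic $J'\subset J$ of length $2^{-k}|J|$ then satisfies
\[
\Leb(A\cap J')\leq2^{-k(1-\gamma)}\Leb(A\cap J).
\]
The points of $J$ at distance less than $2^{1-k}|J|$ from a given point are covered by five such intervals. So, choosing $t_1,\dots,t_n$ one at a time, at least half of $A\cap J$ is available at each step. Thus $V_J\geq(\frac12\Leb(A\cap J))^n$. In all cases, therefore,
\[
S^n\leq2^n\sum_J|J|^{-(1-\gamma)n}V_J.
\]
By (\ref{VJ}),
\[
\E S^n\leq2^nC\epsilon^n\sum_{i\geq0}2^i2^{-i(\gamma-\beta)n}\leq2^{n+1}C\epsilon^n.\qedhere
\]
\end{proof}

Let us say that $v\in C[0,1]$ is \emph{$s$-spread at level $m$} if
\[
\Leb\{t\in J:|v(t)-b|<2^{-m}\}\leq2^{-ms}
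\]
for every $b\in\R$ and every dyadic interval $J\subset[\frac14,\frac34]$ of length $2^{-m}$. If this holds for all large $m$, then $\dH G_v\geq s$. This follows from the mass distribution principle, applied to the lift to $G_v$ of Lebesgue measure on $[\frac14,\frac34]$.

\begin{prop}\label{haus}
Let $X$ be $h$-rough and let $s<2-h$.
\begin{itemize}
\item[(1)] For each $\theta$, almost surely $H_\theta(X)$ is $s$-spread at all sufficiently large levels.
\item[(2)] Suppose that, for some $\kappa>0$, $X$ almost surely satisfies a H\"older condition of exponent $\kappa$. Then almost surely there is $m_0$ such that $H_\theta(X)$ is $s$-spread at level $m$ for all $m\geq m_0$ and all $\theta$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $\gamma\in(h,1)$ and $\eta>0$ with $2-\gamma-\eta\geq s$. Write $\delta=2^{-m}$. Let $D>0$, and let $\Theta_m\subset[0,\pi]$ be non-random sets with $\#\Theta_m=O(\delta^{-D})$. Take $n$ large, with $n\eta\geq D+2$. By Lemma \ref{moments} and Markov's inequality, the probability that
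\[
S(\vartheta,b,3\delta)>\delta^{1-\eta}\qquad\text{for some $\vartheta\in\Theta_m$ and $b\in\delta\Z\cap[-m,m]$}
\]
is $O(m\delta^{n\eta-D-1})=O(m\delta)$. This is summable in $m$. Since $X$ is bounded, it follows that almost surely, for all large $m$,
\begin{equation}\label{net}
\Leb\{t\in J:|H_\vartheta(X)(t)-b|\leq2\delta\}\leq\delta^{1-\eta}\delta^{1-\gamma}\leq\delta^s
\end{equation}
for all $\vartheta\in\Theta_m$, all $b\in\R$ and all dyadic $J$ of length $\delta$. Taking $\Theta_m=\{\theta\}$ proves (1).

For (2), take $D=2/\kappa$ and $\Theta_m=\delta^D\Z\cap[0,\pi]$. By (\ref{chords}), for every $\theta$ there is $\vartheta\in\Theta_m$ such that $|H_\theta(X)-H_\vartheta(X)|\leq C\delta^2$ on $[\frac14,\frac34]$, where $C$ depends only on the H\"older constant of $X$. For large $m$ we have $C\delta^2\leq\delta$, and (\ref{net}) gives the result.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{fbm} and \ref{probe}}

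We first deal with measurability. Hausdorff dimension is a Borel function on the space of compact subsets of $\R^n$ \cite{MM}, so $\dH G_f$ is a Borel function of $f$. By (\ref{chords}), $H_\theta(f)(t)$ is continuous in $(f,\theta)$ for each $0<t<1$. Evaluations at such $t$ generate the Borel $\sigma$-algebra of $C[0,1]$. Hence $\dH G_{H_\theta(f)}$ is a Borel function of $(f,\theta)$.

Theorem \ref{probe} depends on the following consequence of \cite{FO}. The case $d=1$ answers a question raised in \cite[Section 1.4]{FH}.

\begin{lma}\label{sum}
If $f$ and $g$ are continuous on $[0,1]^d$, then $\dH G_{f+\lambda g}\geq\dH G_g$ for almost all $\lambda\in\R$.
\end{lma}

\begin{proof}
Let $A\subset\R^2\times\R^d$ be compact. F\"assler and Orponen \cite{FO} proved that, for almost every line $V\subset\R^2$ through the origin, the Hausdorff dimension of the orthogonal projection of $A$ onto $V\times\R^d$ equals its supremum over all such lines. Apply this to $A=\{(f(p),g(p),p):p\in[0,1]^d\}$. If $V$ is spanned by $(1,\lambda)$, the projection is an affine copy of $G_{f+\lambda g}$. If $V$ is spanned by $(0,1)$, it is a copy of $G_g$.
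\end{proof}

\begin{proof}[Proof of Theorem \ref{probe}]
By Lemma \ref{series} and Proposition \ref{haus}(1), there is a realisation $\psi$ of $H(X_\alpha)$ with $\dH G_\psi\geq\alpha-1$, which is H\"older of exponent $3-\alpha$ if $\alpha<3$. Put $\Psi(x,y)=\psi(x)$. Then $\Psi\in C_\alpha$, and $\Psi\in L_\alpha$ if $\alpha<3$. The product formula \cite[Chapter 7]{book} gives $\dH G_\Psi\geq\alpha$.

Let $f\in C_\alpha$. As in \cite{FF}, we have $H(f+\lambda\Psi)=H(f)+\lambda\psi$. By Lemma \ref{sum}, for almost all $\lambda$,
\[
\alpha\leq\dH G_{f+\lambda\Psi}\leq\uB G_{f+\lambda\Psi}\leq\alpha\qquad\text{and}\qquad\dH G_{H(f+\lambda\Psi)}\geq\alpha-1.
\]
The set in the theorem is Borel, since in $C_\alpha$ the condition on $\dB G_f$ follows from the one on $\dH G_f$. So the span of $\Psi$ is a probe in both spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions about $G_f$ hold on prevalent sets by Theorem \ref{probe}, so we need only consider the horizons. Let $h=3-\alpha$ and $a_j=j^{-2}2^{-jh}$. Define three subsets of $C(Q)$:
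\begin{itemize}
\item $A_1$ consists of the functions that satisfy the conclusion of Proposition \ref{osc};
\item $A_2$ consists of those $f$ with $\dH G_{H_\theta(f)}\geq2-h$ for almost every $\theta$;
\item $A_3$ consists of the functions that satisfy the conclusion of Proposition \ref{haus}(2) for every rational $s<2-h$.
\end{itemize}
The set $A_2$ is Borel by the remarks at the start of this section. For fixed $j$, $\theta$ and $I$, inequality (\ref{oscj}) is a closed condition on the function. By Fatou's lemma, so is the condition that its horizon in direction $\theta$ be $s$-spread at level $m$. Arbitrary intersections of closed sets are closed, so $A_1$ and $A_3$ are Borel. The traces of all three sets on $C_\alpha$ and $L_\alpha$ are therefore Borel in those spaces.

For every $f\in C_\alpha$ the surface $f+X_\alpha$ is $h$-rough. It lies almost surely in $A_1$ by Proposition \ref{osc}, and in $A_2$ by Proposition \ref{haus}(1) and Fubini's theorem. Taking $\mu$ to be the law of $X_\alpha$, we see from Lemma \ref{series} that $A_1\cap A_2\cap C_\alpha$ is prevalent in $C_\alpha$. Together with the remarks following (\ref{power}), this proves (1).

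If $\alpha<3$ and $f\in L_\alpha$, then $f+X_\alpha$ is also H\"older of exponent $h>0$, so it lies almost surely in $A_3$. Hence $A_3\cap L_\alpha$ is prevalent in $L_\alpha$. Every horizon of a function in this set has Hausdorff dimension at least $2-h$. Being H\"older of exponent $h$, it has upper box dimension at most $2-h$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fbm}]
The conclusions are unaffected by adding a constant to the surface, so we may replace $B$ by the $h$-rough surface $X$ of Lemma \ref{split}. Almost surely $X$ is H\"older of every exponent less than $h$, and hence so are all its horizons. They therefore have upper box dimension at most $2-h$, and H\"older exponent at least $h$ everywhere.

The reverse inequalities follow from Proposition \ref{haus}(2), applied to a sequence $s\nearrow2-h$, and from (\ref{power}). Finally, (\ref{logosc}) follows from (\ref{oscj}) and (\ref{choosej}), since $a_j$ is a constant multiple of $2^{-jh}$.
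\end{proof}

\section{Proof of Theorem \ref{tight}}\label{sharp}

Following the strategy behind the `forcers' of \cite{FF}, we translate a whole compact set into the complement of the set in question. Here the direction of view will depend on the member of the compact set.

\begin{prop}\label{catch}
Let $K\subset C(Q)$ be non-empty and compact.
\begin{itemize}
\item[(1)] There is $f\in C_2$ such that, for every $g\in K$, some $\theta$ satisfies $\dH G_{H_\theta(f+g)}=1$.
\item[(2)] For $0<s<1$ there is $f\in C(Q)$ such that, for every $g\in K$,
\[
\dH\{\theta:\dH G_{H_\theta(f+g)}<2\}>s.
\]
\end{itemize}
\end{prop}

This implies Theorem \ref{tight}. Indeed, suppose that one of the sets $A$ in that theorem were prevalent, with measure $\mu$ and compact set $K$. Then $K$ is compact in $C(Q)$, and the proposition gives an $f$ in the space with $K\cap(A-f)=\emptyset$. This contradicts $\mu(K)>0$.

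We only use directions for which $P_\theta(x,y)=(1-u)x+uy$ with $u\in U=[\frac13,\frac23]$. We label them by $u$, and write $P_u$, $\ell(u,t)$ and $H_u$. This change of parameter is bi-Lipschitz. The chords vary continuously with $(u,t)\in U\times[0,1]$, so $(f,u)\mapsto H_u(f)$ is continuous into $C[0,1]$.

Both parts of the proposition use the same scheme. Start with $f_0=0$ and $\epsilon_0=1+2\sup_{g\in K}\|g\|_\infty$. Given $f_k$ and $\epsilon_k$, the set of horizons $H_u(f_k+g)$ with $u\in U$ and $g\in K$ is compact. So there is $\Lambda_k\geq1$ such that each of them has a $\Lambda_k$-Lipschitz \emph{majorant} $v$, meaning that
\[
H_u(f_k+g)\leq v\leq H_u(f_k+g)+\epsilon_k.
\]
Choose $0<\epsilon_{k+1}\leq\epsilon_k/2$ with $\Lambda_k\epsilon_{k+1}^{1/(k+1)}\leq1/(k+1)$. We shall construct $f_{k+1}$ with $0\leq f_{k+1}-f_k\leq3\epsilon_k$. Then $f=\lim f_k$ exists and $\|f-f_k\|_\infty\leq6\epsilon_k$.

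\begin{lma}\label{cover}
Let $0<d<1$ and $w\in C[0,1]$. Suppose that for each $k$ there are a $\Lambda_k$-Lipschitz function $v$ and a finite family $\mathcal I_k$ of intervals, such that $|w-v|\leq10\epsilon_{k+1}$ outside these intervals. If $\sum_{I\in\mathcal I_k}|I|^d\to0$, then $\dH G_w\leq1+d$.
\end{lma}

\begin{proof}
Cover the graph over each $I\in\mathcal I_k$ by $O(1/|I|)$ squares of side $|I|$, and the rest of the graph by $O(\Lambda_k/\epsilon_{k+1})$ squares of side $\epsilon_{k+1}$. The sum of the $(1+d)$th powers of the sides is $O(\sum|I|^d+\Lambda_k\epsilon_{k+1}^d)$, which tends to 0.
\end{proof}

For part (1) we use the classical Venetian blind construction, see \cite{sundial}, keeping track of covering numbers. Call a segment \emph{diagonal} if it is parallel to $(1,1)$, and write $Q^\circ$ for the interior of $Q$.

\begin{lma}[Blinds]\label{blinds}
Let $S\subset Q^\circ$ be a closed diagonal segment and let $u_0,\dots,u_m\in U$ be distinct. There is $L$ with the following property. For every open set $O$ with $S\subset O\subset Q^\circ$ and every $0<\eta<1$, there is a finite union $A\subset O$ of closed diagonal segments such that
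\begin{itemize}
\item[(1)] the images under $P_{u_0}$ of the middle halves of these segments cover $P_{u_0}(S)$;
\item[(2)] $N_\delta(A)\leq L/\delta$ for all $0<\delta\leq1$;
\item[(3)] for $1\leq i\leq m$, the set $P_{u_i}(A)$ is covered by finitely many open intervals $I$ with $\sum|I|^\eta\leq\eta$.
\end{itemize}
\end{lma}

\begin{proof}
Put $S_0=S$, $n_0=1$ and $O_0=O$. Suppose that $S_{i-1}\subset O_{i-1}$ is a union of $n_{i-1}$ segments, which $P_{u_0}$ maps onto the $n_{i-1}$ equal subintervals of $P_{u_0}(S)$. Let $n_i$ be a multiple of $n_{i-1}$, and cut $S_{i-1}$ into $n_i$ pieces with projections of equal length. Replace each piece by the segment with the same midpoint and the same image under $P_{u_0}$ on which $P_{u_i}$ is constant. Call the result $S_i$.

The new segments have length $O(1/n_i)$, with a constant depending only on $u_0,\dots,u_m$. So $S_i\subset O_{i-1}$ if $n_i$ is large. The set $P_{u_i}(S_i)$ is finite, so it can be covered by intervals as in (3). Let $O_i$ be the set of points of $O_{i-1}$ that $P_{u_i}$ maps into these intervals.

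After $m$ steps, subdivide once more. This time replace each piece by the diagonal segment with the same midpoint whose image under $P_{u_0}$ is twice as long. If the subdivision is fine enough, the resulting set $A=S_{m+1}$ lies in $O_m$. Thus (1) and (3) hold.

At each of the $m+1$ steps we have $N_\delta(S_i)\leq CN_\delta(S_{i-1})$ if $\delta\geq1/n_i$, and $N_\delta(S_i)\leq C/\delta$ if $\delta<1/n_i$. Here $C$ depends only on $u_0,\dots,u_m$. This gives (2), with $L$ independent of $O$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{catch}(1)]
Along with $f_k$, we construct a finite union $E_k\subset Q^\circ$ of open diagonal segments and a map $\omega_k:K\to U$ taking finitely many values. They will have the following property: for all $g\in K$ and $0<t<1$,
\begin{equation}\label{crest}
(f_k+g)(p)>H_{\omega_k(g)}(f_k+g)(t)-\epsilon_k\qquad\text{for some }p\in E_k\cap\ell(\omega_k(g),t).
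\end{equation}
We start with $E_0=\{(t,t):0<t<1\}$, $\omega_0=\frac12$ and $r_{-1}=\rho_0=1$. Suppose that stage $k$ is complete, and write $\epsilon=\epsilon_{k+1}$.

\medskip\noindent\emph{Choice of directions.}
Choose $0<r_k\leq r_{k-1}/2$ such that
\begin{equation}\label{rk}
\|H_u(f_k+g)-H_{u'}(f_k+g)\|_\infty\leq\epsilon_k\qquad\text{if }|u-u'|\leq2r_k\text{ and }g\in K.
\end{equation}
Partition $K$ into finitely many non-empty sets $K_i$ of diameter at most $\epsilon/4$ on which $\omega_k$ is constant, and pick $g_i\in K_i$. Choose $0<\kappa<\frac12$ so small that $\kappa^{1/(k+1)}\leq1/(k+1)$, and so that each $f_k+g_i$ varies by less than $\epsilon/4$ on every chord $\ell(u,t)$ with $t\notin[\kappa,1-\kappa]$.

Let $u=\omega_k(g_i)$. By (\ref{crest}) and compactness, there is a finite family $\mathcal S_i$ of closed diagonal segments in $E_k$ with two properties. The interiors of their images under $P_u$ cover $[\kappa,1-\kappa]$, and on each segment
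\[
f_k+g_i>H_u(f_k+g_i)\circ P_u-\epsilon_k.
\]
Both properties persist under small changes of $u$. We may therefore choose \emph{distinct} $u_i\in U$, with $|u_i-\omega_k(g_i)|\leq r_k$, for which they hold. Put $\omega_{k+1}=u_i$ on $K_i$. Let $v_i$ be a majorant of $H_{u_i}(f_k+g_i)$, and define
\begin{equation}\label{excess}
e_i=v_i\circ P_{u_i}-f_k-g_i.
\end{equation}
Then $e_i\geq0$ on $Q$, and $e_i<2\epsilon_k$ on the segments of $\mathcal S_i$.

\medskip\noindent\emph{Choice of segments.}
We apply Lemma \ref{blinds} to each $S\in\mathcal S_i$, with $u_i$ in the role of $u_0$ and the $u_j$, $j\neq i$, as the other directions. Let $A_i$ be the union of the resulting sets. Let $E_{k+1}$ be the union of $E_k$ with the relative interiors of all the new segments. Before choosing $O$ and $\eta$, we can fix $L_{k+1}$ such that $N_\delta(E_{k+1})\leq L_{k+1}/\delta$ for $0<\delta\leq1$. We then put
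\[
\rho_{k+1}=\min\{\rho_k/2,\,L_{k+1}^{-(k+1)}\},\qquad O=\{p\in Q^\circ:e_i(p)<2\epsilon_k,\ \operatorname{dist}(p,E_k)<\rho_{k+1}\}.
\]
We take $\eta$ so small that, for each $i$, the set $\bigcup_{j\neq i}P_{u_i}(A_j)$ is covered by a finite family $\mathcal J_i$ of open intervals with
\[
\sum_{I\in\mathcal J_i}|I|^{1/(k+1)}\leq1/(k+1).
\]

\medskip\noindent\emph{Definition of $f_{k+1}$.}
To each new segment $\{(x,x+w_0):|x-x_0|\leq2b\}$ attach the ridge function
\[
\chi(x,y)=c(x)\max\{0,1-|y-x-w_0|/\tau\}.
\]
Here $c:\R\to[0,1]$ is continuous, equals 1 for $|x-x_0|\leq b$, and vanishes for $|x-x_0|\geq3b/2$. The number $\tau>0$ is small and is chosen last. Let $\chi_i$ be the maximum of the ridge functions of the segments of $A_i$. For small $\tau$ we have $e_i<2\epsilon_k$ on the support of $\chi_i$, and $P_{u_i}$ maps the support of each $\chi_j$, $j\neq i$, into $\bigcup\mathcal J_i$. Define
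\[
f_{k+1}=f_k+\max_i\chi_ie_i,
\]
so that $0\leq f_{k+1}-f_k\leq2\epsilon_k$.

If $t\in[\kappa,1-\kappa]$, the chord $\ell(u_i,t)$ contains a point of $E_{k+1}$ at which $\chi_i=1$. At this point
\begin{equation}\label{raised}
f_{k+1}+g_i\geq v_i(t)\geq H_{u_i}(f_k+g_i)(t).
\end{equation}
If also $t\notin\bigcup\mathcal J_i$, then the other $\chi_j$ vanish on the chord, so $f_{k+1}+g_i\leq v_i(t)$ along it. Thus
\begin{equation}\label{flat}
H_{u_i}(f_{k+1}+g_i)=v_i\qquad\text{on }[\kappa,1-\kappa]\setminus\textstyle\bigcup\mathcal J_i.
\end{equation}

We check (\ref{crest}) at stage $k+1$. Let $0<t<1$ and let $p$ maximise $f_{k+1}+g_i$ on $\ell(u_i,t)$. Since $K_i$ has diameter at most $\epsilon/4$, it suffices to find $p'\in E_{k+1}\cap\ell(u_i,t)$ with
\[
(f_{k+1}+g_i)(p')\geq(f_{k+1}+g_i)(p)-\epsilon/4.
\]
If $f_{k+1}(p)=f_k(p)$, use the point in (\ref{raised}) when $t\in[\kappa,1-\kappa]$, and the point $(t,t)$ otherwise. If not, then $f_{k+1}(p)=f_k(p)+\chi(p)e_j(p)$ for some $j$ and some ridge function $\chi$ of $A_j$ with $\chi(p)>0$. Slide $p$ along the level line of $P_{u_i}$ to the point $p'$ on the line $y-x=w_0$ of this ridge. Then $|p-p'|\leq\tau$, so $p'\in E_{k+1}$ provided that $\tau<b/2$. The function $F=f_k+g_i+c(x)e_j$ satisfies
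\[
F(p)\geq(f_{k+1}+g_i)(p),\qquad F(p')\leq(f_{k+1}+g_i)(p').
\]
There are finitely many such functions $F$. They are uniformly continuous and do not depend on $\tau$. So $p'$ has the required property if $\tau$ is small enough. This completes the induction.

\medskip\noindent\emph{The limit.}
Let $\omega=\lim\omega_k$, so that $|\omega-\omega_k|\leq2r_k$. For $g\in K_i$, inequality (\ref{rk}) at stage $k+1$ gives
\[
\|H_{\omega(g)}(f+g)-H_{u_i}(f_{k+1}+g_i)\|_\infty\leq8\epsilon_{k+1}.
\]
By (\ref{flat}), Lemma \ref{cover} applies for every $0<d<1$, with $\mathcal I_k$ consisting of $[0,\kappa]$, $[1-\kappa,1]$ and the intervals of $\mathcal J_i$. Hence $\dH G_{H_{\omega(g)}(f+g)}=1$ for every $g\in K$.

It remains to replace $f$ by a member of $C_2$. Let $E$ be the closure of $\bigcup E_k$. Passing to the limit in (\ref{crest}) shows that, for $g\in K$ and $0<t<1$, the maximum of $f+g$ on $\ell(\omega(g),t)$ is attained on $E$. Also, $E$ lies within distance $2\rho_{k+1}$ of $E_k$. So, for $k\geq1$ and $\rho_{k+1}\leq\delta<\rho_k$,
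\[
N_\delta(E)\leq CL_k/\delta\leq C\delta^{-1-1/k},
\]
with $C$ absolute. Thus $\uB E\leq1$.

Let $\Omega$ be a continuous, concave, non-decreasing modulus of continuity for $f$, with $\Omega(0)=0$, and put
\[
\tilde f(p)=\max_{q\in E}\big(f(q)-\Omega(|p-q|)\big).
\]
Then $\tilde f$ is continuous and $\tilde f\leq f$, with equality on $E$. Hence $H_{\omega(g)}(\tilde f+g)=H_{\omega(g)}(f+g)$ for all $g\in K$.

By concavity, $R_{\tilde f}(S)\leq\Omega(1)\delta/r$ for every $S\in\Delta_\delta$ at distance at least $r$ from $E$. For $0<\eta<1$ and $\delta\leq r\leq1$, the number of squares of $\Delta_\delta$ within distance $2r$ of $E$ is $O(r^{1-\eta}\delta^{-2})$. Summing over $r=\delta,2\delta,4\delta,\dots$, and using the boundedness of $\tilde f$ for squares within distance $\delta$ of $E$, we obtain
\[
\sum_{S\in\Delta_\delta}R_{\tilde f}(S)=O(\delta^{-1-\eta}).
\]
So $\uB G_{\tilde f}\leq2+\eta$ for every such $\eta$, and $\tilde f\in C_2$ is the required function.
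\end{proof}

For part (2) we replace the blinds by lattices, whose projections are small in well approximable directions. This idea comes from the examples of Kaufman and Mattila \cite{KM}.

\begin{proof}[Proof of Proposition \ref{catch}(2)]
Choose $\nu$, $d$ and $s'$ with
\[
1+s<\nu<2,\qquad(1+s)/\nu<d<1,\qquad\nu-1<s'<1.
\]
For a large integer $q$, let $\chi_q:\R^2\to[0,1]$ be continuous, equal to 1 within distance $3q^{-\nu}$ of the lattice $q^{-1}\Z^2$, and zero beyond distance $4q^{-\nu}$. Call $u\in U$ \emph{$q$-clear} if $|u-a/b|\leq q^{-\nu}$ for some reduced fraction $a/b$ with $q^s\leq b\leq2q^s$. Call $u$ \emph{$q$-opaque} if the same holds with $q^{s'}\leq b\leq2q^{s'}$. We need three facts.

\medskip
(a) \emph{If $u$ is $q$-clear, then $P_u(Q\cap\operatorname{supp}\chi_q)$ is covered by finitely many intervals with $\sum|I|^d=O(q^{1+s-\nu d})$, which tends to 0 as $q\to\infty$.}

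Indeed, $P_{a/b}$ maps the lattice into $(bq)^{-1}\Z$, so $O(q^{1+s})$ intervals of length $10q^{-\nu}$ suffice.

\medskip
(b) \emph{There is a constant $C$ such that, if $u$ is $q$-opaque, every subsegment of length $Cq^{s'-1}$ of a chord $\ell(u,t)$ contains a point at which $\chi_q=1$.}

Since $a$ and $b-a$ are coprime, each line on which $P_{a/b}$ takes a value in $(bq)^{-1}\Z$ contains lattice points spaced at most $b/q$ apart. So the midpoint $p$ of the subsegment is within $O(q^{s'-1})$ of a lattice point $z$ with $|P_{a/b}(z-p)|\leq1/(bq)\leq q^{-\nu}$. For large $q$ this gives $|P_u(z-p)|\leq3q^{-\nu}$. Moving $z$ by at most $3q^{-\nu}$ parallel to $(1,1)$ therefore brings it onto the subsegment, if $C$ is large enough.

\medskip
(c) \emph{There is $c>0$ such that, for each $\lambda>0$ and all sufficiently large $q$, every subinterval of $U$ of length $\lambda$ contains $\lceil c\lambda q^{2s}\rceil$ closed intervals of length $2q^{-\nu}$, separated by gaps of at least $q^{-2s}$, which consist of $q$-clear points. The same holds with `opaque' in place of `clear'.}

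By the equidistribution of Farey fractions there is an absolute constant $c'>0$ such that, for $b_0$ large in terms of $\lambda$, the middle half of the subinterval contains at least $c'\lambda b_0^2$ reduced fractions with denominators in $[b_0,2b_0]$. These are at least $1/(4b_0^2)$ apart. Take $b_0=q^s$ or $b_0=q^{s'}$, keep every $\lceil8b_0^2q^{-2s}\rceil$th fraction, and centre the intervals at these points. The gaps are as stated because $\nu>2s$.

\medskip
We now define $f_{k+1}$, given $f_k$. Write $\epsilon=\epsilon_{k+1}$. Choose $r>0$ such that $\Lambda_kr\leq\epsilon$ and such that $\|H_u(f_k+g)-H_{u'}(f_k+g)\|_\infty\leq\epsilon$ whenever $|u-u'|\leq r$ and $g\in K$. Choose pairs $(g_i,u_i)\in K\times U$, $1\leq i\leq N$, with the following property. For every $g\in K$ and every interval $J\subset U$ of length at most $r$, there is an index $i=i(g,J)$ with $\|g-g_i\|_\infty\leq\epsilon$ and $J\subset[u_i-r,u_i+r]$. Let $v_i$ be a majorant of $H_{u_i}(f_k+g_i)$, and define $e_i\geq0$ by (\ref{excess}). Take large integers $q_0<q_1<\dots<q_N$, with $2q_0^{-\nu}\leq r$, and put
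\[
f_{k+1}=f_k+\max_{1\leq i\leq N}\chi_{q_i}\min\{e_i,3\epsilon_k\}.
\]

Suppose that $g\in K$ and $u\in U$ are such that, for some $i\geq1$,
\begin{equation}\label{pattern}
\begin{gathered}
\|g-g_i\|_\infty\leq\epsilon,\qquad|u-u_i|\leq r,\\
u\text{ is $q_i$-opaque, and is $q_j$-clear for all }j\in\{1,\dots,N\}\setminus\{i\}.
\end{gathered}
\end{equation}
Let $\mathcal I_k$ consist of the two end intervals of $[0,1]$ of length $1/(k+3)$, together with the intervals given by (a) for the $q_j$ with $j\neq0,i$. By taking the $q_j$ large at each stage, we ensure that $\sum_{I\in\mathcal I_k}|I|^d\to0$.

Let $t$ lie outside these intervals. On $\ell(u,t)$ we have
\[
|v_i\circ P_{u_i}-v_i(t)|\leq\epsilon\qquad\text{and}\qquad f_{k+1}+g_i\leq v_i\circ P_{u_i}.
\]
At a point maximising $f_k+g_i$ on this chord, $e_i\leq\epsilon_k+2\epsilon\leq2\epsilon_k$. So $e_i\leq3\epsilon_k$ on a subsegment whose length is bounded below independently of $u$, $t$ and the $q_j$. If $q_i$ is large, (b) gives a point of this subsegment with $\chi_{q_i}=1$, and there $f_{k+1}+g_i=v_i\circ P_{u_i}$. Therefore $|H_u(f_{k+1}+g_i)(t)-v_i(t)|\leq\epsilon$, and so
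\[
|H_u(f+g)(t)-v_i(t)|\leq8\epsilon_{k+1}.
\]
By Lemma \ref{cover}, if (\ref{pattern}) holds at every stage then $\dH G_{H_u(f+g)}\leq1+d<2$.

It remains to find many such $u$. List the integers $q_j$ from all the stages, in order, as $n_1,n_2,\dots$. We choose them to grow so fast that $\log n_{l-1}/\log n_l\to0$, and so that (c) applies with $q=n_l$ and $\lambda=2n_{l-1}^{-\nu}$ (with $\lambda=|U|$ when $l=1$).

Fix $g\in K$ and use (c) to build a Cantor set in $U$ with one level for each $n_l$. At the level of the integer $q_0$ of a stage, take clear intervals. Inside each such interval $J$, at the level of $q_j$ for $1\leq j\leq N$, take opaque intervals if $j=i(g,J)$ and clear intervals otherwise. Every point of the Cantor set then satisfies (\ref{pattern}) at every stage.

For $l\geq2$, each interval of level $l-1$ contains $m_l=\lceil2cn_{l-1}^{-\nu}n_l^{2s}\rceil$ intervals of level $l$, separated by gaps of at least $\gamma_l=n_l^{-2s}$. By \cite[Example 4.6]{book}, such a Cantor set has Hausdorff dimension at least
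\[
\liminf_{l\to\infty}\frac{\log(m_1\cdots m_{l-1})}{-\log(m_l\gamma_l)}\geq\frac{2s}{\nu}>s.
\]
This completes the proof of Proposition \ref{catch}, and hence of Theorem \ref{tight}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} F. Bayart and Y. Heurteaux. On the Hausdorff dimension of graphs of prevalent continuous functions on compact sets. In \emph{Further Developments in Fractals and Related Fields}, Birkh\"auser, 2013, 25--34.

\bibitem{BFS} A. Belloni, E. X. Fang and S. Shen. Anti-concentration inequalities for the difference of maxima of Gaussian random vectors. arXiv:2408.13348.

\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato. Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probab. Theory Related Fields} \textbf{162} (2015), 47--70.

\bibitem{CN} M. Clausel and S. Nicolay. Some prevalent results about strongly monoH\"older functions. \emph{Nonlinearity} \textbf{23} (2010), 2101--2116.

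\bibitem{sundial} K. J. Falconer. Sets with prescribed projections and Nikodym sets. \emph{Proc. London Math. Soc.} \textbf{53} (1986), 48--64.

\bibitem{random} K. J. Falconer. The horizon problem for random surfaces. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{109} (1991), 211--219.

\bibitem{book} K. J. Falconer. \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed. Wiley, 2003.

\bibitem{FF} K. J. Falconer and J. M. Fraser. The horizon problem for prevalent surfaces. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{151} (2011), 355--372; arXiv:1102.0222.

\bibitem{FLV} K. J. Falconer and J. L\'evy V\'ehel. Horizons of fractional Brownian surfaces. \emph{Proc. R. Soc. Lond. A} \textbf{456} (2000), 2153--2178.

\bibitem{FO} K. F\"assler and T. Orponen. Constancy results for special families of projections. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{154} (2013), 549--568; arXiv:1208.1876.

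\bibitem{FH} J. M. Fraser and J. T. Hyde. The Hausdorff dimension of graphs of prevalent continuous functions. \emph{Real Anal. Exchange} \textbf{37} (2011/12), 333--351; arXiv:1104.2206.

\bibitem{GVC} Gurubachan, S. Verma and V. V. M. S. Chandramouli. On the horizon problem over the product of self-similar fractals. arXiv:2608.21047.

\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.} \textbf{27} (1992), 217--238.

\bibitem{Kau} R. Kaufman. Une propri\'et\'e m\'etrique du mouvement brownien. \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{268} (1969), 727--728.

\bibitem{KM} R. Kaufman and P. Mattila. Hausdorff dimension and exceptional sets of linear transformations. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{1} (1975), 387--392.

\bibitem{MM} P. Mattila and R. D. Mauldin. Measure and dimension functions: measurability and densities. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{121} (1997), 81--100.

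\bibitem{Naz} F. Nazarov. On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. \textbf{1807}, Springer, 2003, 169--187.

\bibitem{Wolff} T. Wolff. An improved bound for Kakeya type maximal functions. \emph{Rev. Mat. Iberoamericana} \textbf{11} (1995), 651--674.

\end{thebibliography}

\end{document}
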